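\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}

\title[The sharp threshold for stabilisation by boundary noise]{The sharp threshold for stabilisation by boundary noise of the Chafee--Infante equation with dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
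We determine which intensities $|\alpha|$ of a multiplicative It\^o noise on the boundary make the zero solution of the Chafee--Infante equation with dynamical boundary conditions almost surely exponentially stable. If the reaction coefficient $\beta$ is smaller than the first Dirichlet eigenvalue $\lambda_1$, these intensities form a half-line. If $\beta\geq\lambda_1$, the zero solution is unstable for every intensity. This replaces the bounded range found by Fellner, Sonner, Tang and Thuan by the exact one, and proves their conjecture on a critical value of $\beta$ with the optimal constant. The rate of decay is a Lyapunov exponent. We show that it is strictly decreasing in $|\alpha|$ and compute it up to an error $o(\alpha^{-2})$ as $|\alpha|\to\infty$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $D$ is a smooth bounded domain in $\R^d$, $d\geq1$, with outer normal $\nu$. This paper concerns the problem
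\begin{equation}\label{eq}
\begin{cases}
du+(-\Delta u+u^3-\beta u)\,dt=0 &\text{in } D\times(0,\infty),\\
du+(\pa_\nu u+\lambda u)\,dt=\alpha u\,dW_t &\text{on } \pa D\times(0,\infty),
\end{cases}
\end{equation}
with parameters $\beta,\lambda>0$ and $\alpha\in\R$. The noise is understood in the sense of It\^o, and $W$ is a scalar Brownian motion on a filtered probability space $(\Omega,\cF,(\cF_t),P)$. The state of the system is the pair $U=(u,u|_{\pa D})$, and the initial datum $U_0$ belongs to $H=L^2(D)\times L^2(\pa D)$. We call the zero solution \emph{exponentially stable} if
\[
\limsup_{t\to\infty}\frac1t\log\|U(t)\|_H<0\qquad P\text{-a.s., for every } U_0.
\]
We call it \emph{unstable} if there is $\delta>0$ such that $\limsup_{t\to\infty}\|U(t)\|_H\geq\delta$ almost surely for every non-negative $U_0\neq0$, however small.

A multiplicative It\^o noise which acts on the whole state usually stabilises a parabolic equation as soon as it is strong enough, see \cite{Kwi99,CLM01} and, for the Chafee--Infante equation, \cite{CCLR07,LT23}. Stabilising noises can also be designed as feedback controls \cite{Bar11}. In \eqref{eq} the noise is prescribed and involves only the boundary values.

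Stabilisation for \eqref{eq} was first studied by Fellner, Sonner, Tang and Thuan \cite{FSTT}. Let $C_\theta^*$ be the first eigenvalue of $-\Delta$ with the Robin condition $\pa_\nu u+\theta u=0$, and let $\lambda_1$ be the first Dirichlet eigenvalue. Without noise, stability is lost when $\beta$ crosses $C_\lambda^*$. The main result of \cite{FSTT}, Theorem 3.2 there, assumes that
\begin{equation}\label{old}
C_\theta^*-\beta>\max\{0,\theta-\lambda\}\qquad\text{for some }\theta>0,
\end{equation}
and gives exponential stability when $\alpha^2/2$ lies in an explicit \emph{bounded} subinterval of $[\max\{0,\theta-\lambda\},\infty)$. Its authors ask whether stronger noise destroys stability. They also conjecture that there is a number $\beta_{\rm crit}$ such that, for $\beta\geq\beta_{\rm crit}$, the zero solution is unstable for all $\lambda$ and $\alpha$. We know of no later work which enlarges their range or settles either question.

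\medskip
Our main result, Theorem \ref{main}, gives the following classification.
\begin{itemize}
\item If $\beta<C_\lambda^*$, the zero solution is exponentially stable for every $\alpha$.
\item If $C_\lambda^*\leq\beta<\lambda_1$, there is a finite $\alpha_c$ such that it is exponentially stable if and only if $|\alpha|>\alpha_c$. It is unstable if $|\alpha|<\alpha_c$.
\item If $\beta\geq\lambda_1$, it is unstable for every $\alpha$.
\end{itemize}
Thus stronger noise never destroys stability, and the conjecture holds with the optimal value $\beta_{\rm crit}=\lambda_1$. In the stable regime all non-trivial non-negative solutions decay at the same deterministic exponential rate $\Lambda(\alpha)$, and
\begin{equation}\label{expansion}
\Lambda(\alpha)=\beta-\lambda_1+\frac{4\kappa}{\alpha^2}\Big(\log\frac{\alpha^2}{2\sqrt\kappa}-\gamma_E\Big)+O\big(|\alpha|^{-5/2}\big)\qquad\text{as }|\alpha|\to\infty.
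\end{equation}
Here $\gamma_E$ is Euler's constant and $\kappa=\int_{\pa D}(\pa_\nu\varphi)^2dS$, where $\varphi$ is the first Dirichlet eigenfunction, normalised in $L^2(D)$. The expansion determines how fast $\alpha_c$ blows up as $\beta\uparrow\lambda_1$. Theorem \ref{explicit} gives explicit half-lines of stabilising intensities, which contain the ranges of \cite{FSTT}.

\medskip
The argument in \cite{FSTT} applies It\^o's formula to $\log\|U\|_H^2$. The It\^o correction of this functional has the wrong sign when the boundary carries a small part of the norm, and this restricts $|\alpha|$ from above. We first reduce to non-negative solutions and then use logarithms of positive \emph{linear} functionals, whose It\^o correction is never positive. Strict monotonicity of $\Lambda$ comes from a Feynman--Kac formula. To prove \eqref{expansion} we test the linearised equation with $\varphi$ and with a boundary layer function, and compare the quotient of the two resulting processes with a solvable one-dimensional diffusion.

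Several of these tools come from other settings. The logarithm of the total mass is a standard functional in stochastic population dynamics \cite{ERSS13}, and Robin eigenfunctions are used as test functions in \cite{FSTT} to prove deterministic instability. The principle that the sign of a Lyapunov exponent decides between extinction and persistence is well known; for stochastic PDEs see \cite{BR24,FS26}. Monotonicity in the noise intensity and Gaussian integration by parts are familiar from directed polymers \cite{CH02,CY06}, and the differential inequality \eqref{HJ} is modelled on Guerra's sum rules \cite{Gue01}. The solvable diffusion and its Lyapunov exponent, a quotient of Bessel functions, are treated by Comets, Giacomin and Greenblatt \cite{CGG19}, who trace the formula back to McCoy and Wu.

\medskip
{\bf Organisation of the paper:} Section \ref{sec:pre} contains comparison principles and the construction of $\Lambda$. The main results are stated and proved in Section \ref{sec:boundary}. Section \ref{sec:inside} treats noise inside the domain, Section \ref{sec:1D} specialises to an interval, and Section \ref{sec:concl} concludes.

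\section{Preliminaries}\label{sec:pre}

{\bf Notations:} We identify $H$ with $L^2(\overline D,m)$, where $m=dx+dS$. Its inner product is $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_D+\langle\cdot,\cdot\rangle_{\pa D}$, and $\|\cdot\|_1$ is the norm of $L^1(m)$. The space $V=H^1(D)$ is embedded in $H$ by taking traces as boundary values. Lower case letters $u,y$ denote the components of $U,Y\in H$. We put
\[
\chi=\mathbf 1_{\pa D},\qquad q=\beta(1-\chi)-\lambda\chi .
\]
The positive constants $c,C$ may change from line to line. Initial data at time $0$ are taken deterministic. The results extend to $\cF_0$-measurable data by conditioning.

\subsection{Eigenvalues and semigroups}
We recall some classical facts. The function $\theta\mapsto C_\theta^*$ is continuous and strictly increasing on $[0,\infty)$, with $C_0^*=0$ and limit $\lambda_1$ at infinity. The corresponding eigenfunction $\psi_\theta$ is smooth and strictly positive on $\overline D$. We take $\varphi>0$ in $D$. By Hopf's lemma,
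\[
g:=-\pa_\nu\varphi>0\quad\text{on }\pa D,
\]
so every function in $C^1(\overline D)$ which vanishes on $\pa D$ is bounded by a multiple of $\varphi$. Note that $\kappa=\|g\|_{\pa D}^2$.

We write $e^{t\Delta}$ for the Dirichlet heat semigroup, and regard $e^{t\Delta}f$ as an element of $H$ with boundary value zero. There are $\gamma,C>0$ such that
\begin{equation}\label{IU}
e^{t\Delta}f\geq(1-Ce^{-\gamma t})\,e^{-\lambda_1t}\langle f,\varphi\rangle_D\,\varphi\qquad\text{for } f\geq0,\ t\geq1,
\end{equation}
see \cite[Chapter 4]{Dav89}. Indeed, elliptic regularity bounds the $j$-th Dirichlet eigenfunction by $C\lambda_j^{N}\varphi$ for a fixed $N$, and \eqref{IU} follows from the eigenfunction expansion of the heat kernel.

The form $\int_D|\nabla u|^2dx$ with domain $V$ is a regular Dirichlet form on $L^2(\overline D,m)$. Let $\cA\geq0$ be its self-adjoint operator and $S(t)=e^{-t\cA}$. Then $S(t)$ preserves positivity, $S(t)1=1$, and $S(t)$ extends to a strongly continuous contraction semigroup on $L^1(m)$. The Sobolev and trace inequalities give $V\hookrightarrow L^p(m)$ for some $p>2$. Hence $S(t)$ is bounded from $L^1(m)$ to $L^\infty(m)$ for every $t>0$, see \cite[Section 2.4]{Dav89}. The operator $\cA$ has compact resolvent and its kernel consists of the constants. Therefore the integral kernel of $S(t)$ converges uniformly to $1/m(\overline D)$, and there is $\tau>0$ with
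\begin{equation}\label{mixing}
c\|F\|_1\leq S(t)F\leq C\|F\|_1\qquad\text{for } F\geq0,\ t\geq\tau .
\end{equation}

\subsection{Comparison principles}
Problem \eqref{eq} and its linearisation at zero read
\begin{align}
dU+\cA U\,dt&=\big(qU-(1-\chi)U^3\big)dt+\alpha\chi U\,dW_t,\label{NL}\\
dY+\cA Y\,dt&=qY\,dt+\alpha\chi Y\,dW_t.\label{L}
\end{align}
In \eqref{L} we allow all real $\beta$ and $\lambda$. Both equations have unique variational solutions, with continuous paths in $H$, for data in $L^2(\Omega,\cF_s;H)$ given at a time $s$; see \cite{Par79} and \cite[Theorem 3.1]{FSTT}. The energy identity and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{energy}
\E\Big[\sup_{s\leq t\leq s+T}\|U(t)\|_H^2+\int_s^{s+T}\!\!\int_D\big(|\nabla u|^2+u^4\big)dx\,dt\ \Big|\ \cF_s\Big]\leq C_T\|U(s)\|_H^2 .
\end{equation}
For $\psi\in C^2(\overline D)$, Green's formula turns \eqref{L} into
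\begin{equation}\label{weak}
d\langle Y,\psi\rangle=\big(\langle y,\Delta\psi+\beta\psi\rangle_D-\langle y,\pa_\nu\psi+\lambda\psi\rangle_{\pa D}\big)dt+\alpha\langle y,\psi\rangle_{\pa D}\,dW_t .
\end{equation}

\begin{lemma}\label{kato}
Let $Z\in L^2(\Omega;C([0,T];H)\cap L^2(0,T;V))$ and $F\in L^1(\Omega\times(0,T)\times\overline D)$ be progressively measurable. Suppose that
\[
dZ+\cA Z\,dt=F\,dt+\alpha\chi Z\,dW_t
\]
holds when tested with bounded elements of $V$. If $Z(0)\leq0$, and $F\leq KZ$ on $\{Z>0\}$ for a constant $K$, then $Z\leq0$.
\end{lemma}

\begin{proof}
For $\delta>0$ choose $j\in C^2(\R)$ with $j=0$ on $(-\infty,0]$, $j'=1$ on $[\delta,\infty)$ and $0\leq j''\leq2/\delta$. For $\eps>0$, the process $Z_\eps=S(\eps)Z$ is an $H$-valued It\^o process with $Z_\eps(0)\leq0$. Moreover, $\langle\cA Z_\eps,j'(Z_\eps)\rangle=\int_Dj''(Z_\eps)|\nabla Z_\eps|^2dx\geq0$. We apply It\^o's formula to $\int j(Z_\eps)\,dm$, drop this term and take expectations. Letting $\eps\to0$, by strong continuity of $S$ in $L^1(m)$ and in $H$, we obtain
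\[
\E\int j(Z(t))\,dm\leq\E\int_0^t\!\!\int\Big(j'(Z)F+\frac{\alpha^2}2j''(Z)Z^2\Big)dm\,ds .
\]
Since $j''(Z)Z^2\leq2\delta$, the limit $\delta\to0$ gives $\E\|Z(t)^+\|_1\leq|K|\int_0^t\E\|Z^+\|_1\,ds$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{comp}
Let $U,\widetilde U$ solve \eqref{NL} and let $Y$ solve \eqref{L} on $[s,\infty)$.
\begin{itemize}
\item[(i)] Both equations preserve the order of initial data, and hence non-negativity.
\item[(ii)] Let $U(s)\geq0$. If $Y(s)=U(s)$, then $U\leq Y$. If $\widetilde U(s)\geq\sigma U(s)$ for an $\cF_s$-measurable $\sigma\in[0,1]$, then $\widetilde U\geq\sigma U$.
\item[(iii)] If $Y(s)\geq0$ and $U(s)\geq0$, then for $t\geq0$
\[
Y(s+t)\geq e^{\beta t}e^{t\Delta}y(s),\qquad U(s+t)\geq e^{-t}e^{t\Delta}\big(u(s)\wedge1\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{kato} to the difference of two solutions. For (ii), apply it to $U-Y$ and to $\sigma U-\widetilde U$, using $\sigma U^3\geq(\sigma U)^3$.

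For (iii) we may take $s=0$. Let $v=e^{-t}e^{t\Delta}(u(0)\wedge1)$. Then $0\leq v\leq1$, $\pa_\nu v\leq0$ and $\int_0^\infty\!\int_{\pa D}|\pa_\nu v|\leq\int_Dv(0)$. Since $\chi v=0$, the process $Z=v-U$ satisfies the equation of Lemma \ref{kato} with
\[
F=-v-\beta u+u^3\ \text{ in }D,\qquad F=\pa_\nu v+\lambda u\ \text{ on }\pa D.
\]
The set $\{Z>0\}$ does not meet $\pa D$. On this set $0\leq u<v\leq1$, so $F\leq0$. Hence $v\leq U$. For the linear equation take $v=e^{\beta t}e^{t\Delta}y(0)$ and $Z=v-Y$. Then $F=\beta Z$ on $\{Z>0\}$.
\end{proof}

\subsection{The linearised equation}
By \cite[Theorem 7.2.1]{FOT}, $S(t)$ is the transition semigroup of an $m$-symmetric Hunt process $X$ on $\overline D$, which is Brownian motion with sticky reflection. We take $X$ independent of $W$ and start it from the finite invariant measure $m$. Integration with respect to $X$ is denoted by $\EX$, while $\E$ refers to $W$. For a finite union of intervals $J$ let
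\[
\cH_J=\int_J\Big(q(X_t)-\frac{\alpha^2}2\chi(X_t)\Big)dt+\alpha\int_J\chi(X_t)\,dW_t .
\]

\begin{lemma}\label{FK}
The solution of \eqref{L} with $Y(0)=F\in H$ satisfies
\begin{equation}\label{FKformula}
\langle Y(T),G\rangle=\cZ_T(F,G):=\EX\big[F(X_0)\,e^{\cH_{[0,T]}}\,G(X_T)\big],\qquad G\in H,
\end{equation}
and $\E\|Y(1)\|_H^2\leq C\|F\|_1^2$. Moreover, every non-negative solution of \eqref{NL} satisfies, almost surely,
\begin{equation}\label{smoothing}
\sup_{n+1\leq t\leq n+2}\|U(t)\|_H\leq n\,\|U(n)\|_1\qquad\text{for all large integers } n.
\end{equation}
\end{lemma}

\begin{proof}
Put $M_t=e^{\cH_{[0,t]}}$ and $\widetilde Y(t,x)=\EX[F(X_0)M_t\mid X_t=x]$. For each path of $X$ we have $\E M_t^2\leq e^{Ct}$. The conditional Cauchy--Schwarz inequality and the symmetry of $S(t)$ therefore give
\begin{equation}\label{second}
\E\,\widetilde Y(t)^2\leq e^{Ct}\big(S(t)|F|\big)^2\qquad m\text{-a.e.}
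\end{equation}
By It\^o's formula, $M_T=1+\int_0^TM_tq(X_t)\,dt+\alpha\int_0^TM_t\chi(X_t)\,dW_t$. We multiply by $F(X_0)G(X_T)$ and apply $\EX$. The stochastic Fubini theorem and the Markov property yield
\[
\widetilde Y(T)=S(T)F+\int_0^TS(T-t)\,q\widetilde Y(t)\,dt+\alpha\int_0^TS(T-t)\,\chi\widetilde Y(t)\,dW_t .
\]
The variational solution satisfies the same equation, whose solution is unique because $q$ and $\chi$ are bounded. Thus $\widetilde Y=Y$, which is \eqref{FKformula}. The bound on $Y(1)$ follows from \eqref{second}, since $S(1)$ is bounded from $L^1(m)$ to $H$.

By this bound, Lemma \ref{comp}(ii) and \eqref{energy},
\[
\E\Big[\sup_{n+1\leq t\leq n+2}\|U(t)\|_H^2\ \Big|\ \cF_n\Big]\leq C\|U(n)\|_1^2 .
\]
Hence the inequality in \eqref{smoothing} fails with probability at most $Cn^{-2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proposition}[The Lyapunov exponent]\label{lyap}
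There is a real number $\Lambda=\Lambda(\alpha,\beta,\lambda)$, even in $\alpha$, such that for all non-negative $F,G\in H\setminus\{0\}$
\begin{equation}\label{defLambda}
\E\log\cZ_T(F,G)=\Lambda T+O(1)\qquad\text{as }T\to\infty,
\end{equation}
and $n^{-1}\log\cZ_n(F,G)\to\Lambda$ almost surely along the integers.
\end{proposition}

\begin{proof}
For $T\geq\tau$ we have $\EX[F(X_0)G(X_T)]>0$ by \eqref{mixing}; for $F=G=1$ this holds for all $T$. Jensen's inequality then shows that $\cZ_T$ has finite moments of all positive and negative orders.

For $J\subset[0,T]$ define $\cZ_T^J$ like $\cZ_T$, with $\cH_{[0,T]\setminus J}$ in place of $\cH_{[0,T]}$. The quotient $\cZ_T/\cZ_T^J$ is the mean of $e^{\cH_J}$ under a probability measure on paths which is independent of the increments of $W$ on $J$. We apply Jensen's inequality to these increments for an upper bound, and to the path measure for a lower bound. This gives
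\begin{equation}\label{window}
\big|\E\log\cZ_T-\E\log\cZ_T^J\big|\leq\big(\|q\|_\infty+\alpha^2/2\big)|J| .
\end{equation}
Next, let $\Phi_1$ and $\Phi_2$ be non-negative functionals of the path of $X$ up to time $s$ and from time $s+\tau$ on, respectively. By \eqref{mixing} and the Markov property,
\begin{equation}\label{decouple}
c\,\EX\Phi_1\,\EX\Phi_2\leq\EX[\Phi_1\Phi_2]\leq C\,\EX\Phi_1\,\EX\Phi_2 .
\end{equation}

Let $p(T)=\E\log\cZ_T(1,1)$, which is locally bounded by \eqref{window}. Taking $J=[s,s+\tau]$ and using \eqref{decouple} and stationarity, we get $p(s+\tau+t)=p(s)+p(t)+O(1)$ uniformly in $s,t\geq0$. The case $s=0$ reads $p(\tau+t)=p(t)+O(1)$. Hence $|p(s+t)-p(s)-p(t)|\leq C$. Fekete's lemma, applied to $C+p$ and $C-p$, gives $p(T)=\Lambda T+O(1)$ for some $\Lambda\in\R$. With $J=[0,\tau]\cup[T-\tau,T]$ we find in the same way that $\E\log\cZ_T(F,G)=p(T-2\tau)+O(1)$. This proves \eqref{defLambda}. Replacing $W$ by $-W$ shows that $\Lambda$ is even.

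Finally, let $(e_i)$ be an orthonormal basis of $L^2(0,T)$ and $N_i=\int_0^Te_i\,dW$. As a function of $N_1,\dots,N_k$, the variable $\log\E[\cZ_T\mid N_1,\dots,N_k]$ has a gradient which is an average of the vectors $\alpha(\int_0^T\chi(X_t)e_i(t)\,dt)_{i\leq k}$. It is therefore Lipschitz with constant $|\alpha|\sqrt T$. By the moment bounds it converges to $\log\cZ_T$ in $L^1(\Omega)$ as $k\to\infty$. For $\alpha\neq0$, the Gaussian concentration inequality now gives
\[
P\big(|\log\cZ_T-\E\log\cZ_T|>T^{3/4}\big)\leq2\exp\big(-\sqrt T/(2\alpha^2)\big),
\]
and the Borel--Cantelli lemma finishes the proof. For $\alpha=0$, $\cZ_T$ is deterministic.
\end{proof}

\section{Stabilisation by noise on the boundary}\label{sec:boundary}

We write $\Lambda(\alpha)$ when $\beta$ and $\lambda$ are fixed.

\begin{theorem}\label{main}
Let $\beta,\lambda>0$.
\begin{itemize}
\item[(a)] Exact rate: Every solution of \eqref{eq} satisfies
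\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac1t\log\|U(t)\|_H\leq\min\{\Lambda(\alpha),0\}\qquad P\text{-a.s.}
\end{equation}
If $U_0\geq0$ and $U_0\neq0$, the limit exists and equality holds. If $\Lambda(\alpha)>0$, the zero solution is unstable, and for such $U_0$
\begin{equation}\label{persist}
\lim_{\delta\to0}\,\limsup_{t\to\infty}P\big(\|U(t)\|_H\leq\delta\big)=0 .
\end{equation}

\item[(b)] Dependence on the intensity: $\Lambda$ is a continuous and strictly decreasing function of $|\alpha|$. The number $\Lambda(0)$ has the sign of $\beta-C_\lambda^*$, and the expansion \eqref{expansion} holds.

\item[(c)] Sharp threshold: If $\beta<C_\lambda^*$, the zero solution is exponentially stable for all $\alpha$. If $\beta\geq\lambda_1$, it is unstable for all $\alpha$. If $C_\lambda^*\leq\beta<\lambda_1$, then $\Lambda$ has a unique zero $\alpha_c\in[0,\infty)$. In this case the zero solution is exponentially stable if and only if $|\alpha|>\alpha_c$, and it is unstable if $|\alpha|<\alpha_c$. For fixed $\lambda$,
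\begin{equation}\label{blowup}
\alpha_c^2\sim\frac{4\kappa}{\lambda_1-\beta}\,\log\frac1{\lambda_1-\beta}\qquad\text{as }\beta\uparrow\lambda_1 .
\end{equation}
\end{itemize}
\end{theorem}

The proof occupies the next three subsections.

\subsection{The exact rate}

\begin{proof}[Proof of Theorem \ref{main}(a)]
\emph{Step 1: upper bound.} The nonlinearity is odd, so by Lemma \ref{comp}(i) the solution with datum $|U_0|$ dominates $|U|$. We may therefore assume throughout that $U_0\geq0$ and $U_0\neq0$. By Lemma \ref{comp}(ii) and Proposition \ref{lyap},
\[
\|U(n)\|_1\leq\cZ_n(U_0,1)=e^{\Lambda n+o(n)}\qquad P\text{-a.s.}
\]
On the other hand, $\beta u-u^3\leq C-\lambda u$ for $u\geq0$. Testing \eqref{NL} with $1$ thus gives $\frac d{dt}\E\|U\|_1\leq C-\lambda\E\|U\|_1$. Hence $\E\|U(n)\|_1$ is bounded, and almost surely $\|U(n)\|_1\leq n^2$ for large $n$. These two estimates and \eqref{smoothing} prove \eqref{rate}.

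\smallskip
\emph{Step 2: growth over one long time interval.} By \eqref{IU} and Lemma \ref{comp}(iii), there are $t_0,c_0>0$ such that all non-negative solutions satisfy
\begin{equation}\label{restart}
U(s+t_0)\geq c_0\,\langle u(s)\wedge1,\varphi\rangle_D\,\varphi .
\end{equation}
Fix $\mu<\Lambda$. By \eqref{defLambda} we can choose $T$ such that, with $L=T+t_0$,
\[
\E\log\big(c_0\cZ_T(\varphi,\varphi)\big)>\mu L .
\]
For $0<\eps\leq1/\max\varphi$, let $U^\eps$ solve \eqref{NL} with datum $\eps\varphi$, and put
\[
\eta=c_0\,\eps^{-1}\langle u^\eps(T)\wedge1,\varphi\rangle_D .
\]
Then $U^\eps(L)\geq\eta\,\eps\varphi$ by \eqref{restart}. Moreover, $\eta\leq C/\eps$, and $\eta\geq c_0e^{-(1+\lambda_1)T}$ by Lemma \ref{comp}(iii).

Let $Y$ solve \eqref{L} with datum $\varphi$. We test the equation for $\eps Y-U^\eps\geq0$ with $1$. Gronwall's lemma, H\"older's inequality and \eqref{energy} give
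\[
\E\|\eps Y(T)-U^\eps(T)\|_1\leq C_T\,\E\int_0^T\!\!\int_D(u^\eps)^3\,dx\,dt\leq C_T\,\eps^{3/2}.
\]
Hence $\eta\to c_0\cZ_T(\varphi,\varphi)$ in probability as $\eps\to0$. The lower bound on $\eta$ does not depend on $\eps$, so by Fatou's lemma we can fix $\eps$ with $\E\log\eta>\mu L$. Neither $L$ nor $\eps$ depends on $U_0$.

\smallskip
\emph{Step 3: iteration.} We first check that $u(1)\neq0$ in $L^2(D)$ almost surely. By continuity $U(t)\neq0$ for small $t$, and $U(t)\in V$ for almost all $t$. Thus $u(t)\neq0$ in $L^2(D)$ for some $t\in(0,1)$, and by continuity for a rational one. Lemma \ref{comp}(iii) then gives $u(1)\neq0$. Put $s_n=1+t_0+nL$. By \eqref{restart}, $U(s_0)\geq\sigma_0\eps\varphi$ for an $\cF_{s_0}$-measurable $\sigma_0\in(0,1]$.

Let $\eta_n$ be the variable $\eta$ computed from the Brownian motion $W_{s_n+\cdot}-W_{s_n}$. These variables are independent and identically distributed. Define $\sigma_{n+1}=\min\{1,\sigma_n\eta_n\}$. By Lemma \ref{comp}(ii) and induction, $U(s_n)\geq\sigma_n\eps\varphi$ for all $n$. Lemma \ref{comp}(iii) then yields
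\begin{equation}\label{between}
\|U(t)\|_H\geq\eps\, e^{-(1+\lambda_1)L}\,\sigma_n\qquad\text{for } s_n\leq t\leq s_{n+1}.
\end{equation}
In terms of the random walk $\Sigma_n=\sum_{i=0}^{n-1}\log\eta_i$, the recursion is solved by
\begin{equation}\label{lindley}
\log\sigma_n=\Sigma_n-\max\{-\log\sigma_0,\Sigma_1,\dots,\Sigma_n\}.
\end{equation}
By the strong law of large numbers, $n^{-1}\log\sigma_n\to\min\{\E\log\eta,0\}$. Hence
\[
\liminf_{t\to\infty}\frac1t\log\|U(t)\|_H\geq\min\{\mu,0\}\qquad P\text{-a.s.}
\]
Letting $\mu\uparrow\Lambda$ shows that the limit in \eqref{rate} exists and that equality holds.

If $\Lambda>0$, take $\mu=0$. Then $\Sigma_n\to\infty$, so $\sigma_n=1$ infinitely often by \eqref{lindley}. Thus $\limsup_{t\to\infty}\|U(t)\|_H\geq\eps$ almost surely, which is instability. Finally, reversing the order of the increments in \eqref{lindley} gives, for $x>0$,
\[
\limsup_{n\to\infty}P(\log\sigma_n<-x)\leq P\Big(\inf_{j\geq0}\Sigma_j<-x\Big).
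\]
The right hand side tends to zero as $x\to\infty$. Together with \eqref{between} this proves \eqref{persist}.
\end{proof}

\subsection{Large noise intensities}
Let $K_0$ and $K_1$ be the modified Bessel functions of the second kind, and put
\[
\ell=\ell(\alpha)=\sqrt\kappa\;\frac{K_0(4\sqrt\kappa/\alpha^2)}{K_1(4\sqrt\kappa/\alpha^2)}>0 .
\]
By \cite[Theorem 1.1]{CGG19}, this is the Lyapunov exponent of the planar system $dx_1=\sqrt\kappa\,x_2\,dt$, $dx_2=\sqrt\kappa\,x_1\,dt+\alpha x_2\,dW_t$. We show that this system describes \eqref{L} when the noise is strong.

\begin{proposition}\label{large}
Uniformly for $(\beta,\lambda)$ in bounded subsets of $\R^2$,
\[
\Lambda(\alpha,\beta,\lambda)=\beta-\lambda_1+\ell+O(\ell^{4/3})\qquad\text{as }|\alpha|\to\infty .
\]
\end{proposition}

As $x\downarrow0$ we have $K_0(x)=\log(2/x)-\gamma_E+O(x^2|\log x|)$ and $xK_1(x)=1+O(x^2|\log x|)$. Hence Proposition \ref{large} implies \eqref{expansion}. Its proof needs two lemmas. The first one provides the test functions.

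\begin{lemma}\label{layer}
For all large $k$ there are $\psi,\zeta\in C^2(\overline D)$ with
\[
\begin{cases}(\Delta+\lambda_1)\psi=k\psi&\text{in }D,\\ \psi=g&\text{on }\pa D,\end{cases}
\qquad
\begin{cases}(\Delta+\lambda_1)\zeta=\kappa\varphi-k\psi&\text{in }D,\\ \zeta=0&\text{on }\pa D,\end{cases}
\]
such that $\psi\geq0$, $k\langle\psi,\varphi\rangle_D=\kappa$ and, with $C$ depending only on $D$,
\[
|\zeta|\leq C\sqrt k\,\varphi\ \text{ in }D,\qquad|\pa_\nu\psi|+|\pa_\nu\zeta|\leq C\sqrt k\,g\ \text{ on }\pa D .
\]
\end{lemma}

\begin{proof}
Let $h>0$ be the harmonic extension of $g$. For $k>\lambda_1$ the function $\psi$ exists, and $0\leq\psi\leq h$ by the maximum principle. Green's formula $\langle(\Delta+\lambda_1)v,\varphi\rangle_D=\langle v,g\rangle_{\pa D}$, with $v=\psi$ and $v=h$, gives
\[
k\langle\psi,\varphi\rangle_D=\lambda_1\langle h,\varphi\rangle_D=\kappa .
\]
Consider the barrier $\underline\psi=h\,((1-M\varphi)^+)^2\in W^{2,\infty}(D)$, which equals $g$ on $\pa D$. For large $M$, $|\nabla\varphi|$ is bounded away from zero on $\{M\varphi<1\}$. On this set
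\[
\Delta\underline\psi\geq2M^2h|\nabla\varphi|^2-4M|\nabla h||\nabla\varphi|\geq cM^2h .
\]
Choose $M$ by $cM^2=k$. Then $\Delta\underline\psi\geq(k-\lambda_1)\underline\psi$ almost everywhere in $D$, so $\psi\geq\underline\psi\geq h(1-2M\varphi)$. Hence $0\leq h-\psi\leq C\sqrt k\,\varphi$.

The function $\kappa\varphi-\lambda_1h$ is orthogonal to $\varphi$. By the Fredholm alternative it equals $(\Delta+\lambda_1)\zeta_0$ for a smooth $\zeta_0$ which vanishes on $\pa D$ and does not depend on $k$. Then $\zeta=\zeta_0+h-\psi$ solves the second problem and $|\zeta|\leq C\sqrt k\,\varphi$. The bounds on the normal derivatives follow from the pointwise bounds on $\zeta$ and $h-\psi$.
\end{proof}

The second lemma solves a Poisson equation for the operator
\[
\cG=(\kappa-z^2)\,\pa_z+\tfrac12\alpha^2z^2\,\pa_z^2 ,
\]
which generates the quotient $\sqrt\kappa\,x_2/x_1$ in the planar system.

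\begin{lemma}\label{poisson}
For large $|\alpha|$ there is $f\in C^2([0,\infty))$ such that $z+\cG f(z)=\ell$ and
\[
0\leq f(z)\leq\log\Big(1+\frac{\ell z}\kappa\Big),\qquad0\leq f'(z)\leq\frac\ell\kappa,\qquad zf'(z)\leq1,\qquad\alpha^2z|f''(z)|\leq3 .
\]
\end{lemma}

\begin{proof}
Let $E(\xi)=\exp(-2(\xi+\kappa/\xi)/\alpha^2)$, and let $\Pi(d\xi)=N^{-1}\xi^{-2}E(\xi)\,d\xi$ be normalised to a probability measure on $(0,\infty)$. The substitution $\xi=\sqrt\kappa\,e^t$ gives
\[
N=2\kappa^{-1/2}K_1(4\sqrt\kappa/\alpha^2)\sim\frac{\alpha^2}{2\kappa},\qquad\int\xi\,\Pi(d\xi)=\ell .
\]
Since $\cG v=\frac12\alpha^2\xi^2E^{-1}(Ev')'$, we have $\int\cG v\,d\Pi=0$ whenever $v'$ and $v''$ are bounded. Put
\[
\Phi(z,\xi)=\log(1+z\xi/\kappa),\qquad f(z)=\int\Phi(z,\xi)\,\Pi(d\xi).
\]
The expression
\[
z+\cG_z\Phi=\frac{\kappa(z+\xi)}{\kappa+z\xi}-\frac{\alpha^2z^2\xi^2}{2(\kappa+z\xi)^2}
\]
is symmetric in $z$ and $\xi$, so it equals $\xi+\cG_\xi\Phi$. Integration against $\Pi(d\xi)$ gives $z+\cG f=\ell$. The upper bound on $f$ is Jensen's inequality. The bounds on $f'$ follow from $f'(z)=\int\xi(\kappa+z\xi)^{-1}\Pi(d\xi)$. Finally, since $E\leq1$, for $z>0$ we have
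\[
z|f''(z)|\leq\frac1N\int_0^\infty\frac{z\,d\xi}{(\kappa+z\xi)^2}=\frac1{N\kappa}\sim\frac2{\alpha^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Adding a constant to $q$ adds the same constant to $\Lambda$. We may thus assume that $\beta=\lambda_1$, with $\lambda$ in a bounded subset of $\R$. The constants below depend only on this set and on $D$.

Let $Y\geq0$ solve \eqref{L} with $Y(0)=\varphi$. Take $\psi$ and $\zeta$ from Lemma \ref{layer}, with a large $k$ to be chosen, and define
\[
a=\langle y,\varphi\rangle_D,\qquad r=\frac{\langle y,g\rangle_{\pa D}}a,\qquad w=\frac{\langle y,\psi\rangle_D}a,\qquad z=r+w=\frac{\langle Y,\psi\rangle}a .
\]
By \eqref{weak}, $a'=\langle y,g\rangle_{\pa D}\geq0$. Hence $a\geq1$, $r,w\geq0$ and $\log a(T)=\int_0^Tr\,dt$. By \eqref{defLambda},
\begin{equation}\label{meanr}
\Lambda=\lim_{T\to\infty}\frac1T\,\E\int_0^Tr\,dt\in[0,\infty).
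\end{equation}
For a process $v$ we write $\cM(v)=\limsup_{T\to\infty}T^{-1}\E\int_0^Tv\,dt$.

\smallskip
\emph{Step 1: $kw$ is close to $\kappa$ on average.} The process $b=\langle y,\zeta\rangle_D/a$ satisfies $|b|\leq C\sqrt k$. By \eqref{weak},
\[
b'=\kappa-kw-\frac{\langle y,\pa_\nu\zeta\rangle_{\pa D}}a-br\leq\kappa-kw+C\sqrt k\,r .
\]
Integrating in time shows that $\E\int_0^Tw\,dt<\infty$ and
\begin{equation}\label{upperw}
\cM(kw-\kappa)\leq C\sqrt k\,\Lambda .
\end{equation}
For a bound from below let $s=\sqrt k$ and $t\geq s$. Lemma \ref{comp}(iii) and \eqref{IU} give $y(t)\geq(1-Ce^{-\gamma s})\,a(t-s)\,\varphi$. Since $k\langle\varphi,\psi\rangle_D=\kappa$, it follows that
\[
kw(t)\geq\kappa(1-Ce^{-\gamma s})\exp\Big(-\int_{t-s}^tr\Big)\geq\kappa\Big(1-Ce^{-\gamma s}-\int_{t-s}^tr\Big).
\]
Hence $\cM((\kappa-kw)^+)\leq C(e^{-\gamma\sqrt k}+\sqrt k\,\Lambda)$. Combined with \eqref{upperw}, this yields
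\begin{equation}\label{flux}
\cM(|kw-\kappa|)\leq C\big(e^{-\gamma\sqrt k}+\sqrt k\,\Lambda\big),\qquad\cM(w)\leq\frac Ck\big(1+\sqrt k\,\Lambda\big).
\end{equation}

\smallskip
\emph{Step 2: comparison with the diffusion generated by $\cG$.} By \eqref{weak},
\[
dz=(kw-\widetilde r-zr)\,dt+\alpha r\,dW_t,\qquad\widetilde r=\frac{\langle y,\pa_\nu\psi+\lambda g\rangle_{\pa D}}a,
\]
and $|\widetilde r|\leq C\sqrt k\,r$. Let $f$ be as in Lemma \ref{poisson}. It\^o's formula and the identities $z+\cG f=\ell$ and $z-r=w$ give
\begin{equation}\label{itof}
df(z)=(\ell-r+R)\,dt+\alpha rf'(z)\,dW_t,
\end{equation}
where
\[
R=f'(z)\,(kw-\kappa-\widetilde r)-w\Big(1-zf'(z)+\frac{\alpha^2}2(z+r)f''(z)\Big).
\]
Since $0\leq r\leq z$, the bounds of Lemma \ref{poisson} imply
\[
|R|\leq\frac\ell\kappa\big(|kw-\kappa|+C\sqrt k\,r\big)+4w .
\]
They also give $0\leq rf'(z)\leq1$, so the stochastic integral in \eqref{itof} has mean zero. Furthermore, by \eqref{defLambda},
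\[
0\leq\E f(z(T))\leq\E\log\cZ_T\Big(\varphi,\varphi+\frac\ell\kappa\psi\Big)-\E\log\cZ_T(\varphi,\varphi)=O(1)\qquad\text{as }T\to\infty .
\]
We integrate \eqref{itof} over $[0,T]$, take expectations, divide by $T$ and let $T\to\infty$. By \eqref{meanr} and \eqref{flux},
\[
|\Lambda-\ell|\leq\cM(|R|)\leq C\ell\big(e^{-\gamma\sqrt k}+\sqrt k\,\Lambda\big)+\frac Ck\big(1+\sqrt k\,\Lambda\big).
\]
Since $\ell\to0$ as $|\alpha|\to\infty$, we may choose $k=\ell^{-4/3}$. Then $|\Lambda-\ell|\leq C\ell^{1/3}\Lambda+C\ell^{4/3}$. For large $|\alpha|$ this gives first $\Lambda\leq2\ell$, and then $|\Lambda-\ell|\leq C\ell^{4/3}$.
\end{proof}

\subsection{Monotonicity and the critical intensity}
We begin with an upper bound which holds for all intensities.

\begin{lemma}\label{robin}
For every $\theta\geq0$,
\begin{equation}\label{robinbound}
\Lambda(\alpha,\beta,\lambda)\leq\max_{0\leq\rho\leq1}\Big\{(\beta-C_\theta^*)(1-\rho)+(\theta-\lambda)\rho-\frac{\alpha^2}2\rho^2\Big\}.
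\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ solve \eqref{L} with $Y(0)=1$, and put $b=\langle Y,\psi_\theta\rangle$. Since $Y\geq0$, we have $\langle y,\psi_\theta\rangle_{\pa D}=\rho\,b$ for an adapted process $\rho$ with values in $[0,1]$. By \eqref{weak},
\[
db=b\,\big((\beta-C_\theta^*)(1-\rho)+(\theta-\lambda)\rho\big)dt+\alpha\rho\,b\,dW_t .
\]
Thus $b$ is a stochastic exponential, and the drift of $\log b$ is the expression in braces in \eqref{robinbound}. The claim follows from \eqref{defLambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The expansion follows from Proposition \ref{large}. The largest eigenvalue of $q-\cA$ is
\[
\mu_0=\max_{U\in V\setminus\{0\}}\frac{\beta\|u\|_D^2-\|\nabla u\|_D^2-\lambda\|u\|_{\pa D}^2}{\|U\|_H^2},
\]
which has the sign of $\beta-C_\lambda^*$. The modulus $\Psi$ of a maximiser is an eigenfunction. For $\alpha=0$ we get $\cZ_T(\Psi,\Psi)=e^{\mu_0T}\|\Psi\|_H^2$, so $\Lambda(0)=\mu_0$.

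Now fix $\beta$, write $s=\alpha^2$ and put
\[
p_T(s,\lambda)=\frac1T\,\E\log\cZ_T(1,1),\qquad p(s,\lambda)=\lim_{T\to\infty}p_T(s,\lambda)=\Lambda(\sqrt s,\beta,\lambda).
\]
The function $p_T$ is convex in $\lambda$ by H\"older's inequality. Let $\Gamma=e^{\cH_{[0,T]}}/\cZ_T(1,1)$ and $\rho_t=\EX[\chi(X_t)\Gamma]\in[0,1]$. The moments of $\cZ_T^{\pm1}$ are bounded locally uniformly in the parameters, so we may differentiate under the expectations:
\[
\pa_\lambda p_T=-\frac1T\,\E\int_0^T\rho_t\,dt,\qquad
\pa_\alpha\E\log\cZ_T=\EX\,\E\Big[\Gamma\int_0^T\chi(X_t)\,(dW_t-\alpha\,dt)\Big].
\]
For a fixed path of $X$, the Malliavin derivative of $\Gamma$ at time $t$ is $\alpha(\chi(X_t)-\rho_t)\Gamma$. Gaussian integration by parts and $\chi^2=\chi$ therefore give $\pa_\alpha\E\log\cZ_T=-\alpha\,\E\int_0^T\rho_t^2\,dt$. In other words,
\[
\pa_sp_T=-\frac1{2T}\,\E\int_0^T\rho_t^2\,dt\qquad\text{for }s>0 .
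\]
By $\rho_t^2\leq\rho_t\leq1$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{HJ}
-\tfrac12\leq\tfrac12\,\pa_\lambda p_T\leq\pa_sp_T\leq-\tfrac12\,(\pa_\lambda p_T)^2 .
\end{equation}
In particular, $p_T$ and $p$ are non-increasing and Lipschitz continuous in $s$. By Proposition \ref{large}, $p(s,\lambda)>\beta-\lambda_1$ for large $s$. By monotonicity,
\begin{equation}\label{above}
\Lambda(\alpha)>\beta-\lambda_1\qquad\text{for all }\alpha .
\end{equation}

Let $0\leq s_1<s_2$. By Lemma \ref{robin}, $p(0,\lambda+h)\leq\max\{\beta-C_\theta^*,\theta-\lambda-h\}$. In view of \eqref{above}, we can choose first $\theta$ and then $h>0$ so large that
\[
\delta:=p(s_2,\lambda)-p(0,\lambda+h)>0 .
\]
For $s\leq s_2$, convexity in $\lambda$ and monotonicity in $s$ give
\[
-\pa_\lambda p_T(s,\lambda)\geq\frac{p_T(s,\lambda)-p_T(s,\lambda+h)}h\geq\frac{p_T(s_2,\lambda)-p_T(0,\lambda+h)}h .
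\]
The right hand side tends to $\delta/h$ as $T\to\infty$. Integrating the last inequality of \eqref{HJ} over $[s_1,s_2]$ and letting $T\to\infty$, we obtain
\[
p(s_1,\lambda)-p(s_2,\lambda)\geq\frac{\delta^2}{2h^2}\,(s_2-s_1)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By (a), the zero solution is exponentially stable if and only if $\Lambda(\alpha)<0$, and it is unstable if $\Lambda(\alpha)>0$. By (b), $\Lambda$ decreases strictly and continuously from $\Lambda(0)$ towards $\beta-\lambda_1$, and does not attain this limit. This proves everything except \eqref{blowup}.

By the middle inequality of \eqref{HJ}, the function $s\mapsto p_T(s,\lambda+(\alpha^2-s)/2)$ is non-decreasing on $[0,\alpha^2]$. Hence
\begin{equation}\label{lower}
\Lambda(\alpha,\beta,\lambda)\geq\Lambda(0,\beta,\lambda+\alpha^2/2).
\end{equation}
For $\alpha=\alpha_c$ this implies $C^*_{\lambda+\alpha_c^2/2}\geq\beta$, so $\alpha_c\to\infty$ as $\beta\uparrow\lambda_1$. Since Proposition \ref{large} is uniform in $\beta$, we get $\lambda_1-\beta\sim4\kappa\,\alpha_c^{-2}\log\alpha_c^2$. Taking logarithms shows that $\log\alpha_c^2\sim-\log(\lambda_1-\beta)$, and \eqref{blowup} follows.
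\end{proof}

\subsection{Explicit ranges of intensities}
The next theorem bounds $\alpha_c$ from both sides in terms of Robin eigenvalues.

\begin{theorem}\label{explicit}
Let $\beta,\lambda>0$.
\begin{itemize}
\item[(a)] Stabilisation: Let $\theta>0$ be such that $A:=C_\theta^*-\beta>0$, and put $B:=\theta-\lambda$. Such a $\theta$ exists whenever $\beta<\lambda_1$. Then the zero solution of \eqref{eq} is exponentially stable provided that
\[
\frac{\alpha^2}2\in
\begin{cases}
\big[\max\{0,B\},\infty\big)&\text{if }A>B,\\[1mm]
\big((A+B)^2/(4A),\infty\big)&\text{if }A\leq B .
\end{cases}
\]
\item[(b)] Instability: If $\beta>C^*_{\lambda+\alpha^2/2}$, the zero solution is unstable.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{robin} and Theorem \ref{main}(a), it suffices to show that
\[
Q(\rho)=-A+(A+B)\rho-\frac{\alpha^2}2\rho^2
\]
is negative on $[0,1]$. If $A\leq B$, this follows from $Q\leq-A+(A+B)^2/(2\alpha^2)$. If $A>B$, we decrease $\theta$ slightly, so that $A>\max\{0,B\}$ still holds and $\alpha^2/2>B$. Then
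\[
Q(\rho)=(1-\rho)(B\rho-A)-\Big(\frac{\alpha^2}2-B\Big)\rho^2<0\qquad\text{on }[0,1].
\]

(b) By \eqref{lower} and Theorem \ref{main}(b) we have $\Lambda(\alpha)>0$, so Theorem \ref{main}(a) applies.
\end{proof}

\medskip
\noindent{\bf Discussion.}
\begin{itemize}
\item Hypothesis \eqref{old} is the case $A>B$ of Theorem \ref{explicit}(a). The intervals for $\alpha^2/2$ in \cite[Theorem 3.2]{FSTT} begin at $\max\{0,B\}$ if $A>2B$, and at $B+(\sqrt A-\sqrt{2(A-B)})^2$ otherwise. They are therefore contained in our half-line.
\item In the limit $|\alpha|\to\infty$ the noise has the same effect on the exponent as a homogeneous Dirichlet condition, and by \eqref{above} no finite intensity does as well. The coefficient $\lambda$ does not appear in any of the displayed terms of \eqref{expansion} or \eqref{blowup}.
\item The comparison with the Dirichlet problem in Lemma \ref{comp}(iii) gives only $\Lambda\geq\beta-\lambda_1$. The strict inequality \eqref{above} is what settles the endpoint $\beta=\lambda_1$.
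\end{itemize}

\section{Stabilisation by noise inside the domain}\label{sec:inside}

Bounded ranges of intensities are also obtained in \cite[Section 4]{FSTT} for the problem
\begin{equation}\label{inside}
\begin{cases}
du+(-\Delta u+u^3-\beta u)\,dt=\alpha u\,dW_t &\text{in } D\times(0,\infty),\\
du+(\pa_\nu u+\lambda u)\,dt=0 &\text{on } \pa D\times(0,\infty),
\end{cases}
\end{equation}
under restrictions on $\beta$ and $\lambda$. The argument of Lemma \ref{robin} shows that sufficiently strong noise stabilises this problem for all parameters.

\begin{theorem}
Let $\beta,\lambda>0$ and $\alpha\neq0$. Every solution of \eqref{inside} satisfies
\[
\limsup_{t\to\infty}\frac1t\log\|U(t)\|_H\leq-\lambda+\frac{(\beta+\lambda)^2}{2\alpha^2}\qquad P\text{-a.s.}
\]
In particular, the zero solution is exponentially stable whenever $\alpha^2>(\beta+\lambda)^2/(2\lambda)$.
\end{theorem}

\begin{proof}
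The proofs of Lemma \ref{kato}, Lemma \ref{comp}(i),(ii) and Lemma \ref{FK} use only that the function $\chi$ in the noise term is an indicator function. They remain valid when it is replaced by $1-\chi$. We may thus assume that $U_0\geq0$ and $U_0\neq0$. By \eqref{smoothing}, it suffices to estimate $b=\langle Y,1\rangle\geq\|U\|_1$, where $Y$ solves the linearisation of \eqref{inside} with datum $U_0$. Writing $\langle y,1\rangle_D=\rho\,b$ with $\rho\in[0,1]$, we find
\[
d\log b=\Big(-\lambda+(\beta+\lambda)\rho-\frac{\alpha^2}2\rho^2\Big)dt+\alpha\rho\,dW_t .
\]
The drift is at most $-\lambda+(\beta+\lambda)^2/(2\alpha^2)$, and the stochastic integral is $o(t)$ almost surely.
\end{proof}

\section{The case of one dimension}\label{sec:1D}

Let $D=(0,1)$. Then $\lambda_1=\pi^2$, $\varphi(x)=\sqrt2\sin\pi x$ and $\kappa=4\pi^2$. The Robin eigenvalues are given by
\[
C_\theta^*=\mu^2,\qquad\theta=\mu\tan(\mu/2),\qquad0<\mu<\pi .
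\]
Hence $C_\theta^*-\theta\leq\mu^2/2-\mu^4/24\leq3/2$, and \eqref{old} can hold only if $\beta<\lambda+3/2$. By Theorem \ref{main}, stabilisation is in fact possible exactly when $\beta<\pi^2$, whatever the value of $\lambda$, and
\[
\Lambda(\alpha)=\beta-\pi^2+\frac{16\pi^2}{\alpha^2}\Big(\log\frac{\alpha^2}{4\pi}-\gamma_E\Big)+O\big(|\alpha|^{-5/2}\big).
\]
For the parameters in the next proposition, the range found in \cite[Section 5]{FSTT} is $0.0556<\alpha^2<6.274$.

\begin{proposition}
Let $D=(0,1)$, $\beta=0.02$ and $\lambda=0.001$. The zero solution of \eqref{eq} is unstable for $\alpha^2<0.018$, and exponentially stable for all $\alpha^2\geq0.0272$.
\end{proposition}

\begin{proof}
Since $C_\theta^*\leq2\theta$, Theorem \ref{explicit}(b) applies if $2\lambda+\alpha^2<\beta$. For stability take $\mu=0.16$. Then $A=0.0056$ and $0.0118<B<0.01183$. Hence $(A+B)^2/(2A)<0.0272$, and Theorem \ref{explicit}(a) applies.
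\end{proof}

\section{Conclusion}\label{sec:concl}

Exponential stability of the zero solution of \eqref{eq} is decided by the sign of a single exponent $\Lambda(\alpha)$, which decreases strictly from its deterministic value towards $\beta-\lambda_1$. Boundary noise can therefore stabilise the equation exactly when $\beta<\lambda_1$, and the stabilising intensities then form a half-line. We have not described the dynamics at $|\alpha|=\alpha_c$, where our results show only that non-trivial non-negative solutions have exponential rate zero. We also leave open the existence and uniqueness of a positive stationary solution when $\Lambda(\alpha)>0$.

\end{document}
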